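\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A generic factor admits no Beltrami fields]{A short proof that a generic proportionality factor admits no Beltrami fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso and Peralta-Salas proved that the proportionality factor of a nontrivial Beltrami field satisfies an explicit differential equation of order at most six, so that a generic function is not such a factor. We give a short proof of this theorem that needs neither adapted coordinates nor symbolic computation. Our obstruction is a polynomial in the Cartesian derivatives of the factor, so it can be tested at a critical point. At the minimum of a quadratic form with distinct eigenvalues, its nonvanishing comes down to a $3\times3$ Vandermonde determinant. A small addition to the argument lowers the order to five.
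\end{abstract}

\maketitle

\section{Introduction}

A vector field $u$ on a domain $U\subseteq\RR^3$ is a \emph{Beltrami field} with proportionality factor $f$ if
\begin{equation}\label{Beltrami}
\curl u=fu\,,\qquad \Div u=0\,.
\end{equation}
Taking the divergence of the first equation gives
\begin{equation}\label{first}
u\cdot\nabla f=0\,.
\end{equation}

Beltrami fields are steady Euler flows, and by~\eqref{first} a nonconstant factor confines their trajectories to surfaces. This is the origin of the helical flow paradox of Morgulis, Yudovich and Zaslavsky~\cite{MYZ}. Enciso and Peralta-Salas~\cite{EP} explained the paradox by showing that most functions are not the factor of any nonzero field. Later, Clelland and Klotz~\cite{CK} bounded the dimension of the space of solutions for analytic factors whose level sets have no umbilics, and Peralta-Salas and Vaquero~\cite{PV} ruled out solutions around generic nondegenerate critical points of~$f$.

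The purpose of this note is to give a simpler proof of the main result of~\cite{EP}, in the following form.

\begin{theorem}\label{T.main}
There is a differential operator $P\neq0$, given explicitly by~\eqref{P} as a polynomial in the derivatives of order at most~$6$ of its argument, such that the following holds in every domain $U\subseteq\RR^3$. If $f\in C^6(U)$ and $u$ solves~\eqref{Beltrami} in~$U$, then $u\equiv0$ or $P[f]\equiv0$ in~$U$. Moreover, for each $k\geq6$ the functions with $P[f]\not\equiv0$, which therefore admit only the solution $u\equiv0$, form an open and dense subset of $C^k(U)$.
\end{theorem}

This contains \cite[Theorem~1.1]{EP}, where $f\in C^{6,\alpha}$ and $k\geq7$. The topology of $C^k(U)$ can be the compact-open, the uniform or the Whitney one.

Like~\cite{EP}, we use two classical facts about the equation
\begin{equation}\label{elliptic}
\Delta u+\nabla f\times u+f^2u=0\,,
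\end{equation}
which results from taking the curl of~\eqref{Beltrami}. The first is interior elliptic regularity: if $f\in C^5$, every weak solution is of class~$C^3$. The second is unique continuation~\cite{Ar}: a vector-valued $C^2$ function on a domain that locally satisfies $|\Delta u|\leq C|u|$ and vanishes on a ball is identically zero. The rest of the proof is calculus and linear algebra.

The delicate part of the theorem is that $P\neq0$. In~\cite{EP}, Eq.~\eqref{Beltrami} is rewritten as a constrained evolution, in coordinates built from a regular level set of $f$ and the flow of $\nabla f/|\nabla f|^2$. Differentiating the constraint in time leads to a determinant, which is shown to be nonzero by reporting the outcome of long power series computations for particular factors. The analysis in~\cite{CK} uses moving frames and relies on computer algebra. Both constructions require $\nabla f\neq0$.

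From~\cite{EP} we keep the idea of differentiating a constraint along $\nabla f$ and forming a determinant. In Section~\ref{S.system} we do this in Cartesian coordinates and without dividing by anything, so that the resulting operator is also defined at critical points. There the derivatives along $\nabla f$ of the coefficients drop out, and in Section~\ref{S.proof} we see that $P\neq0$ without expanding the determinant. In that step we look at the lowest homogeneous term of a field at a critical point, as is done in~\cite{PV}. The results of~\cite{PV} do not apply to factors without critical points. What allows us to pass from one critical point to a generic factor is that our equations form a finite linear system, depending polynomially on~$f$, that determines all the derivatives of~$u$ appearing in it. Section~\ref{S.remarks} contains some complements, which are not needed for Theorem~\ref{T.main}.

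\section{The Beltrami equation as a finite linear system}\label{S.system}

Let $f\in C^6(U)$ and let $u$ solve~\eqref{Beltrami}. Denote by $H$ the Hessian matrix of~$f$, and define a derivation $N$, acting componentwise, and a matrix-valued function $A$ by
\[
N:=\nabla f\cdot\nabla\,,\qquad Av:=Hv+f\,\nabla f\times v\,.
\]
Since $\nabla(u\cdot\nabla f)=Nu+Hu+\nabla f\times\curl u$, the gradient of~\eqref{first} is the transport equation
\begin{equation}\label{transport}
(N+A)u=0\,.
\end{equation}
This is the Cartesian counterpart of the evolution equation of~\cite{EP}.

Next we define operators taking vector fields to functions by
\begin{equation}\label{Ln}
L_0:=\Div\,,\qquad L_{n+1}:=L_n(N+A)-NL_n\qquad(n=0,1)\,.
\end{equation}
By~\eqref{Beltrami} and~\eqref{transport}, $L_0u=L_1u=L_2u=0$. All three operators are of first order. Indeed, if $Lv=\sum_{i,j}B_{ij}\,\pd_iv_j+b\cdot v$, the second derivatives cancel in $L(N+A)-NL$, and the product rule leaves an operator of the same form with coefficients
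\begin{equation}\label{recursion}
B'=HB+BA-NB\,,\qquad b'_l=\sum_{i,j}B_{ij}\,\pd_iA_{jl}+\sum_jb_jA_{jl}-Nb_l\,.
\end{equation}
We start from $B=I$, $b=0$, so the coefficients of $L_n$ are polynomials in the derivatives of $f$ of order at most $n+2$. At a critical point of $f$ we have $A=H$ and $NB=0$, so the leading coefficient $B^{(n)}$ of $L_n$ satisfies
\begin{equation}\label{critical}
B^{(n)}=(2H)^n\qquad\text{wherever }\nabla f=0\,.
\end{equation}

Altogether, $u$ solves the nine first-order equations $\cD_fu=0$, where
\[
\cD_fv:=\big(\curl v-fv,\ (N+A)v,\ L_0v,\ L_1v,\ L_2v\big)\,.
\]
Write $j^mv:=(\pd^\gamma v)_{|\gamma|\leq m}$ for the list of derivatives of $v$ up to order~$m$. Differentiating $\cD_fv$ up to twice, we obtain
\begin{equation}\label{M}
j^2(\cD_fv)=M[f]\,j^3v
\end{equation}
for every $C^3$ field $v$. Here $M[f]$ is a $90\times60$ matrix whose entries, given by~\eqref{recursion} and the Leibniz rule, are polynomials with constant coefficients in the derivatives of $f$ of order at most~$6$. We set
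\begin{equation}\label{P}
P[f]:=\det\big(M[f]^{\mathsf T}M[f]\big)\,.
\end{equation}
Thus $P[f]$ is nonzero exactly at the points where $M[f]$ is injective.

\section{Proof of the theorem}\label{S.proof}

We only need to examine $P$ for one function and at one point.

\begin{proposition}\label{P.q}
Let $q(x):=\frac12(a_1x_1^2+a_2x_2^2+a_3x_3^2)$, where $a_1,a_2,a_3$ are distinct positive numbers. Then $P[q](0)\neq0$.
\end{proposition}

\begin{proof}
Take a vector in the kernel of $M[q](0)$ and write it as $j^3v(0)$, with $v$ a polynomial field of degree at most~$3$. By~\eqref{M},
\begin{equation}\label{small}
\cD_qv=O(|x|^3)\,.
\end{equation}
Suppose that $v\neq0$, and let $w$ be its nonzero homogeneous part of lowest degree~$m$.

Assume first that $m\leq2$. For the function $q$ we have $N=\sum_ia_ix_i\pd_i$, $H=\diag(a_1,a_2,a_3)$ and $A=H+O(|x|)$. Hence the part of degree $m$ of $(N+A)v$ is $(N+H)w$, and it vanishes by~\eqref{small}. But $N+H$ multiplies each monomial field $x^\gamma e_j$ by the positive number $a\cdot\gamma+a_j$. So $w=0$, a contradiction.

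Assume now that $m=3$. By~\eqref{small}, the quadratic parts of $\curl v-qv$ and of $L_nv$ vanish. In view of~\eqref{critical}, this means that
\[
\curl w=0\,,\qquad \sum_{i=1}^3(2a_i)^n\,\pd_iw_i=0\quad(n=0,1,2)\,.
\]
The first equation gives $w=\nabla h$ with $h$ a homogeneous polynomial of degree~$4$. The other three form an invertible Vandermonde system, so $\pd_1^2h=\pd_2^2h=\pd_3^2h=0$. Then $h$ has degree at most~$1$ in each variable, and so total degree at most~$3$. Hence $h=0$ and $w=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Proposition~\ref{P.q} shows that $P\neq0$. If $u$ solves~\eqref{Beltrami}, then $\cD_fu=0$, so $M[f]\,j^3u=0$ in~$U$. If $P[f]\not\equiv0$, then by continuity $M[f]$ is injective at every point of some ball. Thus $u$ vanishes on that ball, and $u\equiv0$ in $U$ by unique continuation.

The set $\{f\in C^k(U):P[f]\not\equiv0\}$ is open for $k\geq6$, because $f\mapsto P[f](p)$ is continuous for each $p\in U$. To see that it is dense, take $f\in C^k(U)$, a point $p\in U$ and a cutoff $\chi\in C_c^\infty(U)$ equal to~$1$ near~$p$, and put
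\[
f_s:=f+s\chi\,\big(q(\cdot-p)-f\big)\,.
\]
Then $P[f_s](p)$ is a polynomial in $s$ whose value at $s=1$ is $P[q](0)\neq0$. It is therefore nonzero for all small $s\neq0$, and $f_s\to f$ in $C^k(U)$ as $s\to0$.
\end{proof}

\section{Final remarks}\label{S.remarks}

\subsection{An obstruction of order five}

One more commutator saves a derivative.

\begin{theorem}\label{T.five}
Theorem~\ref{T.main} remains true with $6$ replaced by $5$ throughout, and with $P$ replaced by the operator $\widetilde P$ defined below.
\end{theorem}

\begin{proof}
Let $Vv:=\nabla f\times v+f^2v$ and $K:=L_1(\Delta+V)-\Delta L_1$. By~\eqref{elliptic}, every solution of~\eqref{Beltrami} satisfies $Ku=0$. The third derivatives cancel in~$K$, so that
\[
Kv=-2\sum_{i,j,l}\big(\pd_lB^{(1)}_{ij}\big)\,\pd_l\pd_iv_j+\text{terms of lower order in }v\,,
\]
with coefficients that are polynomials in $j^5f$. Hence
\[
\big(j^1(\cD_fv),\,Kv\big)=\widetilde M[f]\,j^2v
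\]
for a $37\times30$ matrix $\widetilde M[f]$ of polynomials in $j^5f$. Put $\widetilde P[f]:=\det(\widetilde M[f]^{\mathsf T}\widetilde M[f])$. The proof of Theorem~\ref{T.main} applies to $\widetilde P$ once we have a substitute for $q$, and we claim that $\widetilde M[f](0)$ is injective for $f:=q+x_1x_2x_3$.

Let $v$ be a polynomial field of degree at most~$2$ with $\cD_fv=O(|x|^2)$ and $Kv(0)=0$. The cubic part of $f$ only adds to $N+A$ terms that raise the degree, so the first case in the proof of Proposition~\ref{P.q} shows that $v$ has no terms of degree $0$ or~$1$. As in the second case, the linear parts of $\curl v-fv$ and $L_nv$ then give $v=\nabla h$, with $h$ a homogeneous cubic of degree at most~$1$ in each variable. That is, $h=c\,x_1x_2x_3$. Finally, $B^{(1)}=H+A=2H+O(|x|^3)$, so
\[
0=Kv(0)=-4\sum_{i,j,l}(\pd_i\pd_j\pd_lf)(\pd_i\pd_j\pd_lh)=-24c\,.
\]
Thus $v=0$.
\end{proof}

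\subsection{First integrals of strong Beltrami fields}

It is noted in~\cite{EP} that there is a similar obstruction for $f$ to be a first integral of a nonzero field with $\curl u=\lambda u$, where $\lambda\neq0$ is constant. To obtain it by our method, replace $\curl v-fv$ by $\curl v-\lambda v$ in $\cD_f$ and take $Av:=Hv+\lambda\nabla f\times v$. The arguments of Sections~\ref{S.system} and~\ref{S.proof} are unaffected.

\subsection{The choice of the quadratic form}

In Proposition~\ref{P.q} one cannot take $a_1=a_2=a_3$. Indeed, the factor $|x|^2$ admits nonzero Beltrami fields near every point other than the origin \cite[Theorem~1.3]{CK}, so $P[|x|^2]\equiv0$. Yet it admits none on a ball centered at the origin \cite[Theorem~1.2]{EP}. Nonexistence around a minimum is therefore not enough for our purposes. The equations $L_1u=L_2u=0$, which detect the differences between the eigenvalues of the Hessian, supply what is missing.

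\end{document}
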